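\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\tb}{\tilde\beta}
\newcommand{\tx}{\tilde x}
\newcommand{\tw}{\tilde w}
\newcommand{\eps}{\varepsilon}
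\newcommand{\isom}{\cong}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Proposition]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Algebras associated to genus one curves]
{The algebras associated to genus one curves of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fisher attached a finitely presented algebra to a genus one curve of
degree $n$. He conjectured that it is an Azumaya algebra over the
punctured Jacobian, with Brauer class corresponding to the curve. This
was known for $n\le 4$. We prove the conjecture for all $n$ and in every
characteristic. More generally, we determine the centre and the Azumaya
locus of the algebra over any Noetherian base ring, allowing singular,
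reducible and non-reduced fibres.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth curve of genus one over a field $K$, with Jacobian
$E$. A morphism $\pi:C\to\PP^1$ of degree $n\ge2$ determines a
non-commutative $K$-algebra $A$. For $n\ge3$, embed $C$ in $\PP^{n-1}$
by $|\pi^*\OO(1)|$, with co-ordinates $x_1,\dots,x_{n-2},\alpha,\beta$
such that $\pi=(\alpha:\beta)$. Then $A$ has generators $u_i,v_i$ for
$1\le i\le n-2$. Its relations say that the forms $\alpha u_i+\beta v_i$
commute, and satisfy the equations of $C$ when substituted for the
$x_i$. For $n=2$ there is a similar definition, recalled in
Section~\ref{sec:alg}.

The structure of $A$ was found by Haile and Han \cite{HH} for $n=2$, by
Kuo \cite{Kuo} for $n=3$, and by Fisher \cite{F} for $n=4$, all in
characteristic different from $2$ and $3$. Chapman and Kuo \cite{ChK}
treated further cubics, including some in characteristic~$3$. Fisher
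conjectured in \cite[Section 2.5]{F} that his two main theorems hold for
every $n$, and asked for proofs that do not rest on computer algebra. We
prove both parts of the conjecture, with no restriction on $K$.

\begin{Theorem}\label{thm1}
For every $n\ge2$ the centre of $A$ is the co-ordinate ring of
$E\setminus\{0\}$, and $A$ is an Azumaya algebra, free of rank $n^2$
over its centre.
\end{Theorem}

Write $\ev_0$ for evaluation of Brauer classes at $0\in E(K)$. There is
a canonical isomorphism
\begin{equation}\label{isom}
H^1(K,E)\isom\ker\big(\ev_0:\Br(E)\to\Br(K)\big).
\end{equation}
We identify the centre of $A$ as in Theorem~\ref{thm3}(ii) below; this
fixes the sign in the next statement.

\begin{Theorem}\label{thm2}
For every $n\ge2$ the algebra $A$ extends to an Azumaya algebra on $E$,
whose class is the image of the class of $C$ under~\eqref{isom}.
\end{Theorem}

In particular $C(K)\ne\emptyset$ if and only if the Brauer class of $A$
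is trivial, and specialising $A$ at the points of $E(K)$ computes their
Tate pairing with $C$.

Our main result applies to families, with arbitrary Gorenstein
degenerations. In Section~\ref{sec:alg} we define a genus one model of
degree $n$ over a ring $R$, together with its curve $C\to\Spec R$ and
its algebra $A$. The curve carries a canonical vector field $\delta$,
constructed in Lemma~\ref{lem:conn}.

\begin{Theorem}\label{thm3}
Let $A$ be the algebra of a genus one model of degree $n\ge2$ over a
Noetherian ring $R$. There are central elements $\xi,\eta\in A$,
compatible with base change, such that $Z=R[\xi,\eta]$ is the
co-ordinate ring of $W\setminus\{0\}$ for a Weierstrass cubic $W$ over
$R$, and the following hold.
\begin{enumerate}
\item $A$ is free of rank $2n^2$ over the polynomial ring $R[\xi]$.
\item There is an isomorphism of pointed $R$-schemes
$\Pic^0_{C/R}\isom W^{\sm}$. If $L$ is a non-trivial line bundle
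representing a field-valued point of $\Pic^0_{C/R}$, then $Z$ acts on
the $A$-module $H^0(L^{-1}(1))$ by evaluation at that point.
\item Let $p\in\Spec Z$ lie over $q\in\Spec R$. Then $A$ is Azumaya of
rank $n^2$ over $Z$ at $p$ if and only if $p\in W^{\sm}$ or the fibre
$C_q$ is geometrically integral.
\item The centre of $A$, modulo $Z$, is isomorphic to the ideal
$\{r\in R:r\delta=0\}$. This ideal is killed by $n$.
\item $A$ extends to a coherent sheaf of algebras on $W$ that is Azumaya
along the zero section, and restricts there to $\Mat_n(R)$.
\end{enumerate}
\end{Theorem}

Here $W^{\sm}$ is the locus where $W$ is smooth over $R$. Thus $A$ gives
an Azumaya algebra of rank $n^2$ on the whole of $W$, singular points
included, exactly when the fibres of $C$ are geometrically integral. Any
other fibre contributes exactly one bad point. This supplies the
explicit Brauer classes on elliptic fibrations hoped for in \cite{F}.
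The centre is $Z$ if the fibres are geometrically integral, or if $n$ is
not a zero divisor in $R$. It can be larger otherwise
(Remark~\ref{rem:centre}).

The interpretation of modules over such algebras as sheaves goes back to
Van den Bergh \cite{VdB}. Kulkarni \cite{Kul}, for binary forms, and
Krashen and Lieblich \cite{KL}, for general finite morphisms, showed
that a certain \emph{quotient} of the algebra is Azumaya over a moduli
space of its smallest representations. The difficulty in
Theorem~\ref{thm1} is to show that no quotient is needed. We do so by
embedding $A$ in a matrix algebra over $R((t))$, in the spirit of the
Krichever correspondence. The resulting graded algebra is a variant of
those in Polishchuk's work \cite{P}, where filtered algebras, and orders
over curves, are constructed from pairs of spherical objects. We do not
use his results. Our central elements come from an algebraic version of
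the connection defined by the Szeg\H{o} kernel. For plane cubics, a
Weierstrass model of $\Pic^0$ over a general base is due to Artin,
Rodriguez-Villegas and Tate \cite{ARVT}.

In Section~\ref{sec:alg} we define $A$ and describe its modules. We find
a basis for $A$ in Section~\ref{sec:basis}, and its centre in
Section~\ref{sec:centre}. Theorems~\ref{thm3} and~\ref{thm1} are proved
in Section~\ref{sec:pf3}, and Theorem~\ref{thm2} in
Section~\ref{sec:pf2}.

\section{The algebra $A$}\label{sec:alg}

\subsection{Genus one models}
Let $R$ be a commutative Noetherian ring, $P=R[\alpha,\beta]$ and
$m=n-2$. A \emph{genus one model} of degree $n$ is a commutative graded
$P$-algebra $S$, with a $P$-basis $1,x_1,\dots,x_m,w$ of degrees
$0,1,\dots,1,2$, satisfying the following condition. If $\lambda:S\to P$
is the coefficient of $w$, then the matrix
\[ q_{ij}=\lambda(x_ix_j)\in R \]
is invertible. Equivalently, the pairing $(f,g)\mapsto\lambda(fg)$ on
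$S$ is perfect, since its determinant is $-\det(q_{ij})$.

Put $C=\Proj S$. The map $\pi=(\alpha:\beta):C\to\PP^1_R$ is finite and
flat, with $\pi_*\OO_C=\OO\oplus\OO(-1)^m\oplus\OO(-2)$. So
$H^0(\OO_C(k))=S_k$, $H^1(\OO_C(k))=0$ for $k\ge1$, and $H^1(\OO_C)$ is
free on the \v{C}ech class of $w/\alpha\beta$. By duality for $\pi$, the
fibres of $C$ have trivial dualising sheaf. We write $C_\alpha$ and
$C_\beta$ for the affine open sets $\alpha\ne0$ and $\beta\ne0$.

Every equation $w^2+h(\alpha,\beta)w=f(\alpha,\beta)$, with $h$
quadratic and $f$ quartic, is a model of degree $2$. Every ternary cubic
monic in $x_1$ is a model of degree $3$, with $w=x_1^2$. If $\pi$ is as
in Theorem~\ref{thm1}, then $S=\bigoplus_k H^0(\pi^*\OO(k))$ is a model.
Indeed Riemann--Roch determines the splitting type of $\pi_*\OO_C$.
Since $\omega_C$ is trivial, the $S$-module $\Hom_P(S,P)$ is generated
by a map of degree $-2$, and this must be a multiple of $\lambda$. For
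$n\ge3$ this $S$ is the homogeneous co-ordinate ring of
$C\subset\PP^{n-1}$.

\subsection{Generators and relations}
Let $A$ be the $R$-algebra generated by $u_i,v_i$ $(1\le i\le m)$ and
$w_0,w_1,w_2$, subject to the relations which make the $P$-linear map
$\varphi:S\to A[\alpha,\beta]$ given by
\[ \varphi(1)=1,\qquad \varphi(x_i)=\alpha u_i+\beta v_i,\qquad
\varphi(w)=\alpha^2w_0+\alpha\beta w_1+\beta^2w_2 \]
a ring homomorphism. Thus $A$ is universal among $R$-algebras $B$ with a
homomorphism of graded $P$-algebras $S\to B[\alpha,\beta]$. The algebras
of \cite[Section 2]{F} have the same universal property, so they agree
with ours.

\begin{Remark}
For a smooth genus one curve $C\subset\PP^{n-1}$, the presentation in
the introduction makes sense even if $C$ meets $\{\alpha=\beta=0\}$, but
it then defines the zero ring. Indeed $C'=C_\alpha\cup C_\beta$ is then
affine, and $A[\alpha,\beta]$ defines a quasi-coherent sheaf on $C'$
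with direct image $A\otimes\OO_{\PP^1}(-1)$. This sheaf has no non-zero
global sections, so it vanishes. Theorems~\ref{thm1} and~\ref{thm2}
therefore cover all the non-zero algebras in Fisher's conjecture.
\end{Remark}

\subsection{Modules}
Call a quasi-coherent sheaf $G$ on $C$ \emph{acyclic} if
$H^0(G)=H^1(G)=0$. If $M$ is a left $A$-module, then $M[\alpha,\beta]$
is a graded $S$-module. Let $G_M$ be the associated sheaf, twisted by
$\OO(-1)$. Then $\pi_*G_M=M\otimes_R\OO(-1)$, so $G_M$ is acyclic.

\begin{Lemma}\label{lem:mod}
The exact functor $M\mapsto G_M$ is an equivalence from $A$-modules to
acyclic sheaves, with inverse $G\mapsto H^0(G(1))$.
\end{Lemma}

\begin{proof}
For $\mathcal F$ quasi-coherent on $\PP^1_R$, the resolution of the
diagonal gives an exact triangle
\[ R\Gamma(\mathcal F(-1))\otimes\OO(-1)\to
R\Gamma(\mathcal F)\otimes\OO\to\mathcal F. \]
Taking $\mathcal F=\pi_*G(1)$ with $G$ acyclic shows that
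$\mathcal F=M\otimes\OO$, where $M=H^0(G(1))$. An action of $\pi_*\OO_C$
on $M\otimes\OO$ is a homomorphism of graded $P$-algebras
$S\to\End_R(M)[\alpha,\beta]$, that is, an action of $A$ on $M$.
Morphisms correspond in the same way.
\end{proof}

In particular the centre of $A$ is the ring of natural endomorphisms of
the identity functor on acyclic sheaves. If $R'$ is a commutative
$R$-algebra, we regard sheaves on $C_{R'}$ as sheaves on $C$ with an
action of $R'$. The functor $M\mapsto G_M$ commutes with extension of
scalars along any $R'\to R''$.

\section{A basis for $A$}\label{sec:basis}

\subsection{A representation by Laurent series}
Put $\Lambda=R[[t]]$ and $\Lambda'=R((t))$. Modulo each power of $t$,
define a line bundle on $C_\Lambda$ whose sections are the pairs
$(f_\alpha,f_\beta)$ of functions on the two charts with
\[ f_\alpha=(1+tw/\alpha\beta)f_\beta. \]
By Grothendieck's existence theorem these come from a line bundle $\LL$
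on $C_\Lambda$. As $w/\alpha\beta$ is a basis for $H^1(\OO_C)$, it is
the universal deformation of the trivial line bundle. In other words,
$t$ is a formal co-ordinate on $\Pic_{C/R}$ at the origin.

Let $N=\bigoplus_{k\ge1}H^0(\LL(k))$ and $V=N_1$. By cohomology and base
change, $N_k$ is free over $\Lambda$ with $N_k/tN_k=S_k$, of rank $nk$.
The pairs
\[ (\alpha,\ \alpha-tw/\beta),\qquad(\beta+tw/\alpha,\ \beta) \]
are sections of $\LL(1)$ modulo $t^2$. Lift them to $\ta,\tb\in V$, and
lift each $x_i$ to $\tx_i\in V$. Then
\begin{equation}\label{key}
\alpha\tb-\beta\ta=t\tw
\end{equation}
for some $\tw\in N_2$ lifting $w$. By Nakayama's lemma $\ta,\tb,\tx_i$
are a basis for $V$, and together with $\tw$ they generate $N$ over
$\Lambda[\alpha,\beta]$.

Put $V'=V[1/t]$. By \eqref{key} the map $V'\otimes_RP_{k-1}\to N_k[1/t]$
is onto. Both sides are free of rank $nk$, so it is an isomorphism.
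Hence $N[1/t]=V'[\alpha,\beta]$, up to a shift of degree. So $V'$ is an
$A$-module, with sheaf $\LL'=\LL[1/t]$, and we have a homomorphism
\[ \rho:A\to\EE=\End_{\Lambda'}(V'). \]

Give $\ta,\tb$ weight $0$, each $\tx_i$ weight $1$, and $t$ weight $-2$.
This defines complete increasing filtrations $V'_{\le d}$ and
$\EE_{\le d}$. By the \emph{symbol} of an element of $\EE_{\le d}$ we
mean its class modulo $\EE_{\le d-1}$. Let $U$ be the free $R$-module on
$\ta,\tb$, let $X$ be that on the $\tx_i$, and let $\tau$ be the symbol
of $t^{-1}$. The graded algebra of $\EE$ is
$\fg=\End_R(U\oplus X)[\tau^{\pm1}]$, with
\begin{align*}
\fg_{2k}&=(\End U\oplus\End X)\tau^k,\\
\fg_{2k+1}&=\Hom(U,X)\tau^k\oplus\Hom(X,U)\tau^{k+1}.
\end{align*}

By \eqref{key} we have $N\subset V'_{\le2}[\alpha,\beta]$, and so
$tN\subset V'_{\le0}[\alpha,\beta]$. Modulo $tN$,
\[ x_i\ta\equiv\alpha\tx_i,\qquad x_i\tb\equiv\beta\tx_i,\qquad
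w\ta\equiv\alpha\tw,\qquad w\tb\equiv\beta\tw. \]
Also $x_i\tx_j-q_{ij}\tw\in\alpha V+\beta V+tN$ and $w\tx_j\in N$. It
follows that $\rho(u_i),\rho(v_i)\in\EE_{\le1}$ and
$\rho(w_j)\in\EE_{\le2}$, and that their symbols act as follows.
\begin{equation}\label{table}
\begin{array}{c|ccc}
 & \ta & \tb & \tx_j\\ \hline
u_i & \tx_i & 0 & q_{ij}\tau\tb\\
v_i & 0 & \tx_i & -q_{ij}\tau\ta\\
w_0 & \tau\tb & 0 & 0\\
w_1 & -\tau\ta & \tau\tb & 0\\
w_2 & 0 & -\tau\ta & 0
\end{array}
\end{equation}

\subsection{Standard words}
Give $u_i,v_i$ weight $1$ and $w_j$ weight $2$. Let $A_{\le d}$ be the
span of the words of weight at most $d$. The \emph{standard words} are
\[ \ell\,w_1^k\,\ell',\qquad \ell\in\{1,u_1,\dots,u_m,w_0\},\quad
k\ge0,\quad \ell'\in\{1,v_1,\dots,v_m,w_2\}. \]
Let $\fa_0=R$, let $\fa_1$ be the span of the symbols of the $u_i$ and
$v_i$, let $\fa_2$ be the trace zero part of $\fg_2$, and let
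$\fa_d=\fg_d$ for $d\ge3$.

\begin{Proposition}\label{prop:basis}
The standard words are an $R$-basis for $A$. The map $\rho$ induces
isomorphisms $A_{\le d}/A_{\le d-1}\isom\fa_d$ for all $d\ge0$. In
particular $\rho$ is injective, and $\rho^{-1}(\EE_{\le d})=A_{\le d}$
for $d\ge0$.
\end{Proposition}

\begin{proof}
Order the generators so that $u_i<v_i$ and $w_0<w_1<w_2$. Order words by
length and then lexicographically. Let $f,g\in\{x_1,\dots,x_m,w\}$, and
write $f_j,g_j$ for the coefficients of $\beta^j$ in
$\varphi(f),\varphi(g)$ when $\alpha=1$. The relation
$\varphi(f)\varphi(g)=\varphi(fg)$ expresses each sum
$\sum_{j+j'=k}f_jg_{j'}$ as a linear combination of $1$ and the
generators. The word $f_jg_{j'}$ is the largest term of its sum
precisely when $j=\deg f$ or $j'=0$. So a word can be rewritten in terms
of smaller words, of no greater weight, unless $v_i,w_2$ occur only in
the last place and $u_i,w_0$ only in the first. Hence $A_{\le d}$ is
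spanned by the standard words of weight at most $d$.

Next we show that the image of $A_{\le d}$ in $\fg_d$ is $\fa_d$. This
is clear for $d\le1$. We use \eqref{table} and the invertibility of
$(q_{ij})$, and denote symbols by the same letters. The $w_j$ span
$\fsl(U)\tau$. The $u_iv_j$ have trace zero, and their components
$\tx_k\mapsto-q_{jk}\tau\tx_i$ span $\End(X)\tau$. This settles $d=2$.
For $k\ge2$ the products of $k$ of the $w_j$ span $\End(U)\tau^k$.
Multiplying $\fsl(U)\tau^k$ by $\fa_1$ on the left or right gives the
two summands of $\fg_{2k+1}$ for $k\ge1$. Multiplying it by $\fa_1$ on
both sides gives $\End(X)\tau^{k+1}$. This settles $d\ge3$.

The standard words are counted by weight by the series
\[ \frac{(1+mT+T^2)^2}{1-T^2}
=1+2mT+(m^2+3)T^2+4mT^3+(m^2+4)T^4+4mT^5+\cdots, \]
whose coefficients are the ranks of the free modules $\fa_d$. A
surjection between free modules of the same finite rank is an
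isomorphism, and the proposition follows.
\end{proof}

From now on we regard $A$ as a subring of $\EE$, and $\Lambda'$ as the
scalars in $\EE$. We write $\tr:\EE\to\Lambda'$ for the matrix trace.

\section{The centre of $A$}\label{sec:centre}

\subsection{A connection}
Write $b_1,\dots,b_n$ for the given basis of $S$, and $d_i=\deg b_i$.
Let $b_i^\vee$, of degree $2-d_i$, be the dual basis with respect to
$\lambda$. For an operator $\mu$ on an $S$-module we put
\[ \Theta(\mu)=\sum_i b_i\circ\mu\circ b_i^\vee. \]
If $M$ is an $A$-module, we have operators
\[ \partial=\alpha^{-1}\frac{\partial}{\partial\beta}
\ \text{ on }M[\alpha^{\pm1},\beta],\qquad
\partial'=-\beta^{-1}\frac{\partial}{\partial\alpha}
\ \text{ on }M[\alpha,\beta^{\pm1}]. \]
Given $f\in S[1/\alpha]$, put $p_{ij}=\lambda(fb_ib_j^\vee)$. Then
$fb_i=\sum_jp_{ij}b_j$ and $fb_j^\vee=\sum_ip_{ij}b_i^\vee$, so
\begin{equation}\label{comm}
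[\Theta(\mu),f]=\sum_{i,j}b_j\,[\mu,p_{ij}]\,b_i^\vee.
\end{equation}
In particular $[\Theta(\partial),f]=\Theta(\partial\varphi(f))$ is
multiplication by the element
\[ \delta(f)=\sum_{i,j}(\partial p_{ij})\,b_jb_i^\vee\in S[1/\alpha], \]
which does not depend on $M$.

\begin{Lemma}\label{lem:conn}
The operator $\delta$ defines a derivation of $\OO_C$. Every acyclic
sheaf $G$ has an $R$-linear operator $\nabla_G$ with
$[\nabla_G,f]=\delta(f)$ for $f\in\OO_C$, which is functorial in $G$ and
commutes with extension of scalars. Moreover
$\nabla^0=\nabla_{\LL'}+t^{-1}$ preserves $\LL\subset\LL'$.
\end{Lemma}

\begin{proof}
Sections of $G_M$ on the two charts are the elements of degree $-1$ in
the localisations of $M[\alpha,\beta]$. By Euler's identity,
$\partial-\partial'$ is multiplication by $k/\alpha\beta$ in degree $k$.
So on sections of $G_M$ over $C_\alpha\cap C_\beta$,
\[ \Theta(\partial)-\Theta(\partial')=h/\alpha\beta,\qquad
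h=\sum_i(1-d_i)b_ib_i^\vee\in S_2. \]
Since $\lambda(h)=\sum_i(1-d_i)=0$, we may fix $h_1,h_2\in S_1$ with
$h=\beta h_1-\alpha h_2$. Define $\nabla_G$ to be
$\Theta(\partial)-h_1/\alpha$ on $C_\alpha$ and
$\Theta(\partial')-h_2/\beta$ on $C_\beta$. These agree on the overlap.
Commuting with $\nabla_G$ gives $\delta$ on $C_\alpha$, and its analogue
on $C_\beta$. As $\OO_C$ acts faithfully on $\LL'$, the two glue to a
derivation. Functoriality and compatibility with scalars are clear.

The module $N[1/\alpha]$ is generated over
$\Lambda[\alpha^{\pm1},\beta]$ by $\ta$, the $\tx_i$ and $\tw$. The
operator $\partial$ kills $\ta$ and the $\tx_i$, and
$t\partial\tw=-\ta/\alpha$ by \eqref{key}. So $t\partial$ preserves
$N[1/\alpha]$, and acts as $-\lambda$ on the quotient
$S[1/\alpha]$ modulo $t$. Hence $t\nabla_{\LL'}$ preserves $\LL$ on
$C_\alpha$, and modulo $t$ it is
$f\mapsto-\sum_ib_i\lambda(b_i^\vee f)=-f$. The same holds on $C_\beta$,
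where $t\partial'\tw=-\tb/\beta$.
\end{proof}

Now take $M=V'$ and $\mu\in\EE[\alpha^{\pm1},\beta]$. By \eqref{comm},
$\Theta(\mu)$ is an endomorphism of the invertible
$S_{\Lambda'}[1/\alpha]$-module $V'[\alpha^{\pm1},\beta]$, so it is an
element of $S_{\Lambda'}[1/\alpha]$. We have
\begin{equation}\label{trace}
\lambda(f\,\Theta(\mu))=\tr(\varphi(f)\mu)\qquad
\text{for }f\in S[1/\alpha].
\end{equation}
To check this we may localise on $\Spec\Lambda'[\alpha^{\pm1},\beta]$,
and so suppose that the invertible module is the ring itself. The left
side is then $\sum_i\lambda(b_i\,f\mu(b_i^\vee))$, which is the trace of
$f\mu$ computed in the basis $b_i^\vee$. Two special cases are
\begin{equation}\label{const}
\tr\varphi(f)=\lambda\Big(f\sum_ib_ib_i^\vee\Big),\qquad
\tr\big(\varphi(f)\,\partial\varphi(g)\big)=\lambda(f\,\delta(g)).
\end{equation}
The right sides have coefficients in $R$. The same applies with
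$\partial'$ in place of $\partial$.

\subsection{Central elements}
Let $F(t,s)$ be the formal group law of $\Pic_{C/R}$ in the co-ordinate
$t$, and let $\omega=e(t)\,dt$ be its invariant differential, with
$e(0)=1$.

\begin{Proposition}\label{prop:central}
For each $i\ge1$ there is a central element $c_i\in A$ such that
\[ c_i\in(-1)^{i+1}t^{-i-1}+t^{-i}\Lambda,\qquad
\Res(c_i\,\omega)=0,\qquad c_i\in R+\tr(A). \]
\end{Proposition}

\begin{proof}
Let $\LL_k$ be $\LL$, with $t$ renamed $s$, reduced modulo $s^k$. If $G$
is acyclic then so is $G\otimes_{\OO_C}\LL_k$, being an iterated
extension of copies of $G$. The operator
\[ \nabla_{G\otimes\LL_k}-\nabla_G\otimes1-1\otimes\nabla^0 \]
is $\OO_C[s]$-linear. Since $\LL_k$ is invertible, it is an element of
$\End(G)[s]/(s^k)$. It is natural in $G$ and compatible with change of
$k$. By Lemma~\ref{lem:mod} it is therefore given by a series
$\sum_{i\ge0}c_is^i$ with each $c_i$ central in $A$.

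Take $G=\LL'$. The line bundle $\LL\otimes\LL_k$ over
$\Lambda[s]/(s^k)$ is the pull-back of $\LL$ under $t\mapsto F(t,s)$.
Thus $\nabla_{G\otimes\LL_k}=F^*\nabla^0-1/F(t,s)$, while
$\nabla_G=\nabla^0-1/t$. The operator
$F^*\nabla^0-\nabla^0\otimes1-1\otimes\nabla^0$ is an endomorphism of
$\LL\otimes\LL_k$, so it lies in $\Lambda[s]/(s^k)$. Hence
\[ \sum_ic_is^i\equiv\frac1t-\frac1{F(t,s)}\pmod{\Lambda[[s]]}, \]
where we expand in powers of $s$. Since $F=t+s+ts(\cdots)$, the leading
term of $c_i$ is as stated. By invariance of $\omega$, the residue in
$t$ of $\omega/F$ is
\[ \Res\,\frac{e(F)\,dF}{F}=\Res\,\frac{dF}{F}=1. \]
The last equality holds because $F$ is a unit of $R[[t,s]]$ times
$t-\iota(s)$, where $\iota$ is the formal inverse. Also
$\Res(\omega/t)=1$, and so $\Res(c_i\omega)=0$.

Finally we work on $C_\alpha$, where $\LL_k$ is trivial. There
$\nabla^0=\delta+\sum g_is^i$ with $g_i\in\OO(C_\alpha)$. For $G=G_M$,
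the module $M[\alpha^{\pm1},\beta][s]/(s^k)$ carries two operators
$\partial$, one from $G\otimes\LL_k$ and one from $G$. Their difference
is $P[1/\alpha][s]$-linear and natural in $M$. So it is multiplication
by $\sum\mu_is^i$ for some $\mu_i\in A[\alpha^{\pm1},\beta]$, and
$c_i=\Theta(\mu_i)-g_i$. Take $M=V'$, multiply by $w$ and apply
$\lambda$. By \eqref{trace},
\[ c_i=\tr(\varphi(w)\mu_i)-\lambda(wg_i)\quad
\text{in }\Lambda'[\beta/\alpha]. \]
Comparing constant terms gives $c_i\in R+\tr(A)$.
\end{proof}

Let $Z$ be the $R$-span of $1,c_1,c_2,\ldots$. This has a basis with
poles of orders $0,2,3,4,\ldots$ and unit leading coefficients. In
particular $Z\cap t^{-1}\Lambda=R$. To show that $Z$ is a ring we need
the following lemma.

\begin{Lemma}\label{lem:gap}
If $y\in A$ and $\tr(y)\in t^{-1}\Lambda$, then $\tr(y)\in R$.
\end{Lemma}

\begin{proof}
Let $I=\{y\in A:\tr(y)\in R\}$. It contains $1$ and all commutators. By
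\eqref{const} it contains the coefficients of $\varphi(f)$, and of the
product, in either order, of $\varphi(f)$ with a first partial
derivative of $\varphi(g)$, for $f,g\in S$. These include the generators
and the words $u_iv_j$, $u_iw_j$, $w_jv_i$. So $A_{\le3}\subset I$ by
Proposition~\ref{prop:basis}.

Now let $y\in A_{\le d}$ with $d\ge4$. The hypothesis implies that the
symbol of $y$ has trace zero. By induction on $d$, it suffices to show
that every trace zero element of $\fg_d$ is the symbol of an element of
$I\cap A_{\le d}$. If $d$ is odd then
$\fg_d=[\fsl(U)\tau,\fg_{d-2}]$, and $\fg_{d-2}=\fa_{d-2}$, so we are
done.

Let $d=2k$. By \eqref{table}, the commutators of the $u_i$ with
$\Hom(X,U)\tau^k\subset\fa_{d-1}$ have components spanning
$\End(X)\tau^k$. So it remains to obtain $\fsl(U)\tau^k$. For $k\ge3$
this is $[\fsl(U)\tau,\End(U)\tau^{k-1}]$. For $k=2$, take $f=g=w$
above. We find that $I$ contains $w_0w_1$, $w_2w_1$ and
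$w_1^2+2w_0w_2$. In terms of matrix units for the basis $\ta,\tb$, their
symbols are $-\tau^2E_{21}$, $-\tau^2E_{12}$ and
$\tau^2(E_{11}-E_{22})$. These span $\fsl(U)\tau^2$.
\end{proof}

\begin{Proposition}\label{prop:Z}
We have $Z=R+\tr(A)$. This is a central subring of $A$, generated by
\[ \xi=-\tr(w_0w_2)\qquad\text{and}\qquad\eta=\tr(w_0w_1w_2), \]
subject only to a Weierstrass equation
\[ \eta^2+a_1\xi\eta+a_3\eta=\xi^3+a_2\xi^2+a_4\xi+a_6,\qquad a_i\in R. \]
\end{Proposition}

\begin{proof}
Choose $y_i\in A$ with $\tr(y_i)\in c_i+R$. Given $y\in A$, we may
subtract a linear combination of the $y_i$ so that the trace has at most
a simple pole. Lemma~\ref{lem:gap} then shows that $\tr(y)\in Z$. So
$Z=R+\tr(A)$. This is a ring, because $z\tr(y)=\tr(zy)$ for $z\in Z$ and
$y\in A$.

By \eqref{table} we have $\xi=t^{-2}+\cdots$ and $\eta=t^{-3}+\cdots$.
So the elements $\xi^i$ and $\xi^i\eta$, for $i\ge0$, are an $R$-basis
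for $Z$. Expanding $\eta^2-\xi^3$ in this basis gives the equation.
\end{proof}

Let $W$ be the projective cubic with this equation. The formation of
$\LL$, and hence of $\tr$, $\xi$, $\eta$ and $W$, commutes with base
change. For a curve $w^2=f(\alpha,\beta)$ our formulae reduce to
$\xi=-(w_0w_2+w_2w_0)$ and $\eta=w_0w_1w_2-w_2w_1w_0$, the central
elements in \cite[Section 3.1]{F}.

\section{Proofs of Theorems~\ref{thm3} and~\ref{thm1}}\label{sec:pf3}

\subsection{Parts (i), (iv) and (v)}
The symbol of $\xi$ is $\tau^2$. The modules $\fa_d/\tau^2\fa_{d-4}$ are
free over $R$. For $d=0,\dots,6$ their ranks are
\[ 1,\quad 2m,\quad m^2+3,\quad 4m,\quad m^2+3,\quad 2m,\quad 1, \]
and they vanish for $d\ge7$. (For $d=5$, note that $\fa_1$ projects
isomorphically onto $\Hom(U,X)$.) The total is $2n^2$. So
$\fa=\bigoplus\fa_d$ is free of rank $2n^2$ over $R[\tau^2]$, and
lifting a homogeneous basis to $A$ proves (i).

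The same basis is a basis for $\fg$ over $R[\tau^{\pm2}]$. By
completeness, its lift is a basis for $\EE$ over $R((\xi^{-1}))$.
Likewise $1,\eta$ is a basis for $\Lambda'$ over $R((\xi^{-1}))$.
Therefore
\begin{equation}\label{complete}
A\otimes_Z\Lambda'=\EE=\End_\Lambda(V)[1/t].
\end{equation}
The completion of $W$ along its zero section has ring $\Lambda$. Formal
gluing along this Cartier divisor \cite{BL} now gives a coherent sheaf
of algebras on $W$ that extends $A$ and has completion
$\End_\Lambda(V)$. This proves (v).

By \eqref{complete}, a central element $z\in A$ lies in $\Lambda'$.
After subtracting an element of $Z$ we have $z\in rt^{-1}+\Lambda$, for
a uniquely determined $r\in R$. If $r=0$ then $z\in A_{\le0}=R$. So
$z\mapsto r$ embeds the centre, modulo $Z$, in $R$. Since
$r\tau\in\fa_2$ has trace zero, $nr=0$.

If $r'\in R\cap\tr(A)$, then $r'z\in\tr(A)\cap t^{-1}\Lambda\subset R$,
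so $rr'=0$. By \eqref{const} this applies to all the coefficients of
$\lambda(f\delta(g))$. As the pairing is perfect, $r\delta=0$ on
$C_\alpha$, and similarly on $C_\beta$. Conversely, if $r\delta=0$ then
$-r\nabla_G$ is $\OO_C$-linear and natural in $G$. It defines a central
element of $A$, equal to $rt^{-1}-r\nabla^0\in rt^{-1}+\Lambda$. This
proves (iv).

\begin{Remark}\label{rem:centre}
Let $R$ be a field of characteristic $2$ and $S=P[w]/(w^2)$. The
relations show that $w_1$ is central. It has weight $2$, so it is not in
$Z$. In characteristic $3$, Chapman and Kuo \cite[Section 4.1]{ChK}
found that the Clifford algebra of a diagonal binary cubic has centre a
polynomial ring in one variable. Part (iv) accounts for both examples.
\end{Remark}

\subsection{Simple modules}
In this subsection $R=K$ is an algebraically closed field. Then $Z$ is a
domain. As $A$ is finite and faithful over $Z$, each simple $A$-module
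is finite dimensional and killed by a maximal ideal of $Z$, and every
maximal ideal occurs in this way.

\begin{Lemma}\label{lem:az}
Suppose that a maximal ideal $\fm\subset Z$ kills a simple $A$-module of
dimension $d\ge n$. Then $d=n$, and the $\fm$-adic completions satisfy
$\widehat A\isom\Mat_n(\widehat Z)$.
\end{Lemma}

\begin{proof}
By \eqref{complete}, $A$ is an order in a central simple algebra of
degree $n$ over the fraction field of $Z$, with reduced trace $\tr$. The
ring $\widehat Z$ is reduced. So $\widehat A$ embeds in a product of
central simple algebras $B_j$ of degree $n$, one for each branch of $W$
at $\fm$. By Proposition~\ref{prop:Z}, $\tr(\widehat A)\subset\widehat Z$.

The simple module gives a factor $\Mat_d(K)$ of $\widehat A$ modulo its
radical. Lift the matrix units of this factor to matrix units
$\eps_{ik}\in\widehat A$. Let $r_j$ be the rank of $\eps_{11}$ in $B_j$,
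computed over a splitting field. Then $dr_j\le n$, so $r_j\in\{0,1\}$.
Thus $\tr(\eps_{11})=(r_j)_j$ is a non-zero idempotent of the local ring
$\widehat Z$, and every $r_j$ is $1$. It follows that $d=n$ and
$\sum_i\eps_{ii}=1$, so
$\widehat A\isom\Mat_n(\eps_{11}\widehat A\eps_{11})$. Every
$y\in\eps_{11}\widehat A\eps_{11}$ equals $\tr(y)\eps_{11}$, so this
ring is $\widehat Z$.
\end{proof}

\begin{Lemma}\label{lem:simple}
\begin{enumerate}
\item If $L\not\isom\OO_C$ is a line bundle of degree zero on every
component of $C$, then $L$ is acyclic, and $H^0(L(1))$ is a simple
$A$-module of dimension $n$.
\item $C$ is integral if and only if every non-zero $A$-module has
dimension at least $n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $Y$ be a closed subscheme with $\emptyset\ne Y\ne C$. By Serre
duality $H^1(\OO_Y)$ is dual to $\Hom(\OO_Y,\OO_C)$. This is zero, since
the only global functions on $C$ are the constants. So $\chi(\OO_Y)>0$.

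(i) We have $\chi(L)=0$ and $\chi(L|_Y)=\chi(\OO_Y)>0$. Hence every
proper non-zero subsheaf of $L$ has $\chi<0$. The image of a non-zero
map $\OO_C\to L$ has $\chi\ge0$, so such a map would be an isomorphism.
Therefore $L$ is acyclic, and it has no proper non-zero acyclic
subsheaf. Now apply Lemma~\ref{lem:mod}.

(ii) The dimension of $M$ is the rank of $\pi_*G_M$. If $C$ is integral
this is a multiple of $n$. Otherwise let $Y\ne C$ be an irreducible
component with its reduced structure. It has degree less than $n$ over
$\PP^1$, and $H^1(\OO_Y)=0$ shows that $Y\isom\PP^1$. The line bundle of
degree $-1$ on $Y$ is acyclic, and gives a non-zero module of dimension
less than $n$.
\end{proof}

\subsection{Part (ii)}
We return to a general ring $R$. Let $J=\Pic^0_{C/R}$ be the part of the
Picard functor of degree zero on all components of all geometric fibres.
Since $C$ is projective, flat and cohomologically flat in degree zero,
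$J$ is a smooth, locally separated group algebraic space with connected
fibres \cite[Sections 8.3, 8.4 and 9.2]{BLR}. The fibres have dimension
$h^1(\OO)=1$. By Lemma~\ref{lem:simple}(i), the open locus $J^\circ$ of
acyclic line bundles is the complement of the zero section. So the zero
section is closed, and is a Cartier divisor.

\'Etale locally on $J^\circ$ there is a universal line bundle $L$, and
it is acyclic. Each element of $Z$ acts on $L$ by an endomorphism, that
is, by a function on the base. These functions descend, and define a
morphism $J^\circ\to W\setminus\{0\}$. Along the zero section the
universal bundle is $\LL$. So the functions $\xi$ and $\eta$ have
expansions $t^{-2}+\cdots$ and $t^{-3}+\cdots$ there. The morphism
therefore extends to $j:J\to W$, sending $0$ to $0$ and \'etale along
the zero section.

Consider a geometric fibre. Suppose that two non-trivial line bundles
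have the same image under $j$. By Lemmas~\ref{lem:simple}(i)
and~\ref{lem:az}, their modules are simple modules over the same matrix
algebra, so the bundles are isomorphic. Thus $j$ is injective on points.
Being \'etale at $0$, it is birational. We may then regard both $J$ and
$W^{\sm}$ as open subsets of the normalisation $\widetilde W$.

By Proposition~\ref{prop:central}, the invariant differential $\omega$
of $J$ satisfies $\Res_0(z\omega)=0$ for all $z\in Z$. The invariant
differential of $W^{\sm}$ generates the dualising sheaf of $W$, so it
has the same property by the residue theorem. A differential with this
property that vanishes at $0$ is zero, since $Z$ has poles of all orders
at least $2$. So the two differentials are proportional. Each of $J$ and
$W^{\sm}$ is an elliptic curve, $\mathbb G_m$ or $\mathbb G_a$, and in
each case it is exactly the set of points of $\widetilde W$ where its
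invariant differential is regular. Hence $J=W^{\sm}$.

So $j$ maps $J$ to $W^{\sm}$, and is an isomorphism on geometric fibres.
Both spaces are smooth over $R$. Thus $j$ is \'etale and universally
bijective, and therefore an isomorphism onto $W^{\sm}$. Composing with
inversion on $J$ gives the isomorphism in (ii).

\subsection{Part (iii)}
First let $R$ be an algebraically closed field. By (ii) and
Lemmas~\ref{lem:az} and~\ref{lem:simple}(i), $A$ is Azumaya of rank
$n^2$ at every smooth point of $W\setminus\{0\}$. If $C$ is integral,
Lemmas~\ref{lem:az} and~\ref{lem:simple}(ii) give the same conclusion at
every point. If $C$ is not integral, there is a simple module of
dimension less than $n$, so the conclusion fails at some point. This
point must be singular, and $W$ has at most one singular point. This
proves (iii) in this case.

In general, the condition in (iii) is necessary by base change to a
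geometric fibre. If it holds, then $A\otimes_Rk(q)$ is flat over
$Z\otimes_Rk(q)$ at $p$, and $A\otimes_Zk(p)$ is central simple of
degree $n$. Since $A$ and $Z$ are flat over $R$, the fibrewise criterion
for flatness shows that $A_p$ is free over $Z_p$. So $A$ is Azumaya of
rank $n^2$ at $p$. This completes the proof of Theorem~\ref{thm3}.\qed

\subsection{Proof of Theorem~\ref{thm1}}
Let $C$ be smooth over $K$. By Theorem~\ref{thm3}(ii), $W^{\sm}\isom E$
is proper, so $W\isom E$. By (iii), $A$ is Azumaya of rank $n^2$ over
$Z$, and in particular has centre $Z$. Automorphisms of a matrix algebra
have determinant $1$, so the line bundle $\det_ZA$ is trivial. A
projective module with trivial determinant over a Dedekind domain is
free.\qed

\section{Proof of Theorem~\ref{thm2}}\label{sec:pf2}

The argument is the usual cocycle computation of the obstruction to a
Poincar\'e bundle; compare \cite{L,CK}. By Theorem~\ref{thm3}(v), $A$
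extends to an Azumaya algebra on $E$ whose class is killed by $\ev_0$.
The map $\Br(E)\to\Br(K(E))$ is injective. So it suffices to identify
the class of $A_{K(E)}=A\otimes_ZK(E)$ modulo $\Br(K)$.

We recall \eqref{isom}, with the conventions of \cite[Section 6]{F}.
Choose a finite Galois extension $K'/K$, with group $\Gamma$, and a
point $Q\in C(K')$. The class of $C$ is represented by the cocycle
$\sigma\mapsto T_\sigma=[\sigma Q-Q]\in E(K')$. Let $\Delta_\sigma$ be a
divisor on $E_{K'}$ linearly equivalent to $(T_\sigma)-(0)$. Modulo
$\Br(K)$, the image of $C$ is represented by any $2$-cocycle with values
in $K'(E)^\times$ whose divisor is
\begin{equation}\label{cobound}
\Delta_\sigma+\sigma\Delta_{\sigma'}-\Delta_{\sigma\sigma'}.
\end{equation}
Here a $2$-cocycle $\gamma$ corresponds to the crossed product algebra
with multiplication
$\psi_\sigma\psi_{\sigma'}=\gamma_{\sigma,\sigma'}\psi_{\sigma\sigma'}$
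and $\psi_\sigma f=\sigma(f)\psi_\sigma$.

On $C\times E$ over $K'$, consider the divisor
\[ \mathcal D=\{(Q-T,T):T\in E\}-\{Q\}\times E. \]
Its restriction to $C\times\{T\}$ has class $-T$. Let $D$ be its generic
fibre, a divisor on $C$ over $K'(E)$, and put $M=H^0(\OO(D)(1))$. By
Theorem~\ref{thm3}(ii), $M$ is an $A_{K(E)}$-module, of dimension $n$
over $K'(E)$.

The divisors $D$ and $\sigma D$ have the same class. Choose functions
$f_\sigma$ with divisor $\sigma D-D$. Then $g\mapsto f_\sigma\sigma(g)$
is an automorphism of $\OO(D)$, regarded as a sheaf on $C$. By
Lemma~\ref{lem:mod} it induces a $\sigma$-semilinear automorphism
$\psi_\sigma$ of $M$ commuting with $A_{K(E)}$. We have
$\psi_\sigma\psi_{\sigma'}=\gamma_{\sigma,\sigma'}\psi_{\sigma\sigma'}$,
where
\[ \gamma_{\sigma,\sigma'}
=f_\sigma\,\sigma(f_{\sigma'})/f_{\sigma\sigma'}\in K'(E)^\times. \]
Let $B$ be the crossed product algebra of $\gamma$. We obtain a
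homomorphism
\[ A_{K(E)}\otimes_{K(E)}B\to\End_{K(E)}(M) \]
between central simple algebras of degree $n|\Gamma|$, which must be an
isomorphism. Hence $A_{K(E)}$ is represented by $\gamma^{-1}$.

Now view $f_\sigma$ as a function on $C\times E$, and define a divisor
$\Delta_\sigma$ on $E_{K'}$ by
\[ \divv f_\sigma=\sigma\mathcal D-\mathcal D-C\times\Delta_\sigma. \]
Then $\gamma_{\sigma,\sigma'}^{-1}$ has divisor \eqref{cobound}. On
$\{Q\}\times E$, the classes of $\sigma\mathcal D$ and $\mathcal D$
restrict to those of $(T_\sigma)$ and $(0)$. So $\Delta_\sigma$ is
linearly equivalent to $(T_\sigma)-(0)$, and $\gamma^{-1}$ represents
the image of $C$. This proves Theorem~\ref{thm2}.\qed

\begin{thebibliography}{MM}

\bibitem{ARVT}
M. Artin, F. Rodriguez-Villegas and J. Tate,
On the Jacobians of plane cubics,
{\em Adv. Math.} {\bf 198} (2005), 366--382.

\bibitem{BL}
A. Beauville and Y. Laszlo,
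Un lemme de descente,
{\em C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 320} (1995), 335--340.

\bibitem{BLR}
S. Bosch, W. L\"utkebohmert and M. Raynaud,
{\em N\'eron models}, Springer, 1990.

\bibitem{ChK}
A. Chapman and J.-M. Kuo,
On the generalized Clifford algebra of a monic polynomial,
arXiv:1406.1981.

\bibitem{CK}
M. Ciperiani and D. Krashen,
Relative Brauer groups of genus 1 curves,
{\em Israel J. Math.} {\bf 192} (2012), 921--949.

\bibitem{F}
T. Fisher,
On some algebras associated to genus one curves,
arXiv:1707.08330.

\bibitem{HH}
D. Haile and I. Han,
On an algebra determined by a quartic curve of genus one,
{\em J. Algebra} {\bf 313} (2007), 811--823.

\bibitem{KL}
D. Krashen and M. Lieblich,
The Clifford algebra of a finite morphism,
arXiv:1509.07195.

\bibitem{Kul}
R.S. Kulkarni,
On the Clifford algebra of a binary form,
{\em Trans. Amer. Math. Soc.} {\bf 355} (2003), 3181--3208.

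\bibitem{Kuo}
J.-M. Kuo,
On an algebra associated to a ternary cubic curve,
{\em J. Algebra} {\bf 330} (2011), 86--102.

\bibitem{L}
S. Lichtenbaum,
Duality theorems for curves over $p$-adic fields,
{\em Invent. Math.} {\bf 7} (1969), 120--136.

\bibitem{P}
A. Polishchuk,
$A_\infty$-structures associated with pairs of $1$-spherical objects and
noncommutative orders over curves,
arXiv:1805.11727.

\bibitem{VdB}
M. Van den Bergh,
Linearisations of binary and ternary forms,
{\em J. Algebra} {\bf 109} (1987), 172--183.

\end{thebibliography}
\end{document}
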